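\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bD}{\bar\Delta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Racah coefficients and Wilson functions]
{$\SO_0(1,d+1)$ Racah coefficients: \\ Arbitrary intermediate spins and \\
Wilson functions of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Racah coefficients of $\SO_0(1,d+1)$ for four type I
representations and two intermediate representations of arbitrary
integer spin, in every dimension $d>1$. These coefficients form the
crossing kernel of scalar 4-point functions in conformal field theory.
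The answer is one sum and one Barnes-Mellin integral of a product of
gamma functions and two terminating ${}_4F_3$ series. We prove that it
is a self-dual joint eigenfunction of van Diejen's Wilson difference
operators of rank two, with coupling $d/2-1$, and that its residues at
the double-twist poles are the two-variable Wilson polynomials. We also
prove Regge symmetry for all dimensions and spins. When both spins
vanish, the symmetry extends to the Weyl group of type $D_6$.
\end{abstract}
\maketitle

\section{Introduction and the Main Results}
\label{sec:intro}

The Racah-Wigner (RW) coefficients, or $6j$-symbols, of a group relate
the two ways of bracketing a triple tensor product. For the Lorentz
group $\SO_0(1,d+1)$, Krasnov and Louko \cite{KL} computed the
coefficient in which all six representations are of type I, with
applications to spin foam models in mind. They obtained a four-fold
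Barnes-Mellin integral, asked for a simpler expression, and suggested
continuing it to other representations. The product of two type I
representations, however, contains representations of every integer
spin \cite{Dobrev}. The full recoupling kernel therefore carries two
spins $J,J'$, and the coefficient of \cite{KL} is its entry with
$J=J'=0$. The full kernel has since become a basic object of the
conformal bootstrap, where it is called the crossing kernel. In this
paper we determine it for all $d>1$ and all $J,J'$, and identify it as a
special function.

The kernel is well understood in a few special dimensions. For $d=1$ it
is expressed through Wilson functions \cite{Groenevelt,HvR}. For $d=2$
it is a bilateral sum of Barnes-Mellin integrals \cite{Ismagilov,DS}.
For $d=2$ and $d=4$, where conformal blocks factorize, it is a finite sum
of products of two ${}_4F_3$ series \cite{LPRS}. In general dimension
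the available expressions are multiple Mellin integrals \cite{ST} and
double infinite sums of Kamp\'e de F\'eriet functions \cite{CK}. The
residues of the kernel have been studied with one-variable Wilson
functions \cite{ST,CGKS} and by a recursion in the twist \cite{Zhou}.

We first fix the notation. Put
\[
h=d/2,\qquad k=h-1,\qquad \NN=\{0,1,2,\dots\}.
\]
The four type I representations have conformal dimensions
$\Delta_i=h+\nu_i$. The two intermediate representations have dimensions
$\Delta=h+\nu$, $\Delta'=h+\nu'$ and spins $J,J'\in\NN$. On the unitary
principal series all six $\nu$'s are imaginary. We write $\bD=d-\Delta$.
The RW coefficient $R$ is the invariant integral of four 3-point
functions, defined in \eqref{R-def} below. The following combinations of
the labels will be used throughout:
\begin{gather*}
c_1=\frac{\nu_1+\nu_2}{2},\quad c_2=\frac{\nu_1-\nu_2}{2},\quad
c_3=\frac{\nu_3+\nu_4}{2},\quad c_4=\frac{\nu_3-\nu_4}{2},\quad
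\delta=\frac12\sum_{i=1}^4c_i,\\
\lambda=\Bigl(\frac{\nu+J+k}{2},\frac{\nu-J-k}{2}\Bigr),\qquad
\lambda'=\Bigl(\frac{\nu'+J'+k}{2},\frac{\nu'-J'-k}{2}\Bigr).
\end{gather*}
A sign $\pm$ in the argument of a function or of a Pochhammer symbol
denotes the product over both signs. For $l\in\NN$ we set
\begin{gather}
D_l=\frac{(l+k)(2k)_l}{k\,l!},\qquad
b_{l,m}=\binom lm\frac{(k)_m(k)_{l-m}}{(2k)_l},\qquad
\omega_l(u)=\frac{\Gamma(\frac{h+l}2-u)}{\Gamma(\frac{h+l}2+u)},\nonumber\\
\label{p-def}
p_l(\lambda;s)=\sum_{m=0}^l b_{l,m}\,(s\pm\lambda_2)_m\,
(s+k+m\pm\lambda_1)_{l-m},\\
\label{Phi-def}
\Phi_{l,J}(t,\nu)=
\frac{\Gamma(t+\frac{J-l\pm\nu}{2})}{\Gamma(h-t+\frac{J+l\pm\nu}{2})}\;
p_l\Bigl(\lambda;t-\frac{l+k}{2}\Bigr).
\end{gather}
An expression that is rational in $k$ for fixed integer labels is always
simplified before $k$ is given a value. This matters for $d=2$, where
$k=0$. The sum \eqref{p-def} is a terminating balanced ${}_4F_3$ series.
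We shall see that $\Phi_{l,J}=\Phi_{J,l}$, so that at most $J+1$ terms
are ever needed.

\begin{theorem}\label{thm:formula}
For $d>1$, $J,J'\in\NN$ and imaginary $\nu_i,\nu,\nu'$,
\begin{equation}\label{result}
\begin{split}
R={}&(-1)^{J+J'}\pi^{3h}\,\Gamma(h)\;
\omega_J(\tfrac\nu2-c_2)\,\omega_J(-\tfrac\nu2-c_4)\\
&\times\omega_{J'}(\delta+\tfrac{\nu'}2-c_1)\,
\omega_{J'}(\delta-\tfrac{\nu'}2-c_3)\;\cS,
\end{split}
\end{equation}
where $\cS$ is the absolutely convergent expression
\begin{equation}\label{S-def}
\cS=\sum_{l=0}^\infty D_l\int_{\re t=h/4}\frac{dt}{2\pi i}\;
\Phi_{l,J}(t,\nu)\,\Phi_{l,J'}(t+\delta,\nu')\prod_{i=1}^4\omega_l(t+c_i).
\end{equation}
Moreover, the quotient of $\cS$ by
\begin{equation}\label{poles}
\prod_{i=1}^4\Gamma\Bigl(\frac{h+J\pm\nu}{2}-c_i\Bigr)
\Gamma\Bigl(\frac{h+J'\pm\nu'}{2}+\delta-c_i\Bigr)
\end{equation}
extends holomorphically to all complex $\nu_i,\nu,\nu'$ and all complex
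$d$ with $\re d>1$.
\end{theorem}

Our second result says which function this is. Introduce the parameters
\[
a_1=\tfrac12-c_1,\quad a_r=\tfrac12+c_r,\qquad
a'_1=a_1+\delta,\quad a'_r=a_r-\delta\qquad(r=2,3,4),
\]
so that $2a_1'+1=a_1+a_2+a_3+a_4$. For $\{i,j\}=\{1,2\}$ and
$\eta\in\{1,-1\}$ put
\begin{gather*}
v(z)=1+\frac kz,\qquad q(z)=\frac{\prod_{r=1}^4(a_r+z)}{2z(2z+1)},\\
V_{j,\eta}=q(\eta\lambda_j)\,v(\eta\lambda_j+\lambda_i)\,
v(\eta\lambda_j-\lambda_i).
\end{gather*}
Let $T_j$ be the shift $\lambda_j\to\lambda_j+1$. The Wilson operators of
rank two are
\begin{align*}
L_1={}&\sum_{j,\eta}V_{j,\eta}\,(T_j^\eta-1),\\
L_2={}&\sum_{\eta_1,\eta_2}q(\eta_1\lambda_1)q(\eta_2\lambda_2)\,
v(\eta_1\lambda_1+\eta_2\lambda_2)\,v(\eta_1\lambda_1+\eta_2\lambda_2+1)\,
(T_1^{\eta_1}T_2^{\eta_2}-1)\\
&-\sum_{j,\eta}\bigl(q(\lambda_i)+q(-\lambda_i)\bigr)V_{j,\eta}\,(T_j^\eta-1).
\end{align*}
We also put
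\[
E_1(\lambda')=\lambda_1'^2+\lambda_2'^2-(a_1'+k)^2-a_1'^2,\qquad
E_2(\lambda')=(\lambda_1'^2-a_1'^2)(\lambda_2'^2-a_1'^2).
\]
We use the following result of van Diejen \cite{vD}, whose variables
differ from ours by a factor $\sqrt{-1}$. For generic $a_r$ and $k$, the
operators $L_1,L_2$ preserve the space $\cP$ of symmetric polynomials in
$\lambda_1^2,\lambda_2^2$, and $\cP$ has a basis of joint eigenfunctions
$W_{n+l,n}$, $n,l\in\NN$, on which $L_r$ has the eigenvalue
$E_r(a_1'+k+n+l,\,a_1'+n)$. These are the two-variable Wilson
polynomials. We normalize them by $W_{n+l,n}(a_1+k,a_1)=1$.

In terms of representation labels, $T_1$ takes $(\Delta,J)$ to
$(\Delta+1,J+1)$ and $T_2$ takes it to $(\Delta+1,J-1)$. Every term of
$L_r$ that would produce a negative spin contains the factor $v(-k)=0$.
Hence $L_1$ and $L_2$ act on functions of $\Delta\in\CC$ and $J\in\NN$.
Define
\begin{equation}\label{W-def}
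W(\lambda,\lambda')=\frac{\cS}{\Lambda(a_1;\lambda)\Lambda(a_1';\lambda')},
\qquad
\Lambda(s;\lambda)=
\frac{\Gamma(s+\lambda_1)\Gamma(s-\lambda_2)}
{\Gamma(1-s+\lambda_1)\Gamma(1-s-\lambda_2)}.
\end{equation}

\begin{theorem}\label{thm:wilson}
The following identities of meromorphic functions hold for $\re d>1$ and
all $J,J'\in\NN$.
\begin{enumerate}
\item[(i)] $W$ is invariant under
$(\lambda,a_r)\leftrightarrow(\lambda',a'_r)$.
\item[(ii)] $L_1W=E_1(\lambda')W$ and $L_2W=E_2(\lambda')W$.
\item[(iii)] If $\lambda_2'=a_1'+n$ with $n\in\NN$, then
\[
W(\lambda,\lambda')=m_0\,W_{n+J',n}(\lambda),\qquad
m_0=\frac1{\Gamma(h)}\prod_{r=2}^4\frac{\Gamma(1-a_1-a_r)}{\Gamma(a_1+a_r+k)}.
\]
\end{enumerate}
\end{theorem}

In this sense the RW coefficient is a Wilson function of rank two, and
the dimension enters as the coupling constant. The dual form of (iii) is
of direct use in the bootstrap. The condition $\lambda_2=a_1+n$ reads
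$\Delta=\bD_1+\bD_2+J+2n$. These are double-twist poles of the crossing
kernel \cite{LPRS}, and they come from the factor
$\Gamma(a_1-\lambda_2)$ in $\Lambda(a_1;\lambda)$. For every $n$, $J$,
$J'$ and $d$, the residue is therefore a product of gamma functions
times a single Wilson polynomial in $\lambda'$, of index $(n+J,n)$.

The third result concerns symmetries, and it requires a choice of phase
for the 3-point functions. For imaginary $u$ we have $|\omega_J(u)|=1$.
We take the continuous square root that equals $1$ at $u=0$ and define
\[
\phi_J(x,y,z)=\Bigl[\omega_J(\tfrac{x+y+z}2)\,\omega_J(\tfrac{x+y-z}2)\,
\omega_J(\tfrac{x-y+z}2)\,\omega_J(\tfrac{-x+y+z}2)\Bigr]^{-1/2},
\]
\begin{equation}\label{6j-def}
\begin{split}
\{6j\}={}&\frac{(-1)^{J+J'}R}{\pi^{3h}\Gamma(h)}\;
\phi_J(\nu_1,\nu_2,\nu)\,\phi_J(\nu_3,\nu_4,-\nu)\\
&\times\phi_{J'}(-\nu_3,-\nu_2,\nu')\,\phi_{J'}(-\nu_1,-\nu_4,-\nu').
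\end{split}
\end{equation}

\begin{theorem}\label{thm:regge}
On the unitary principal series, for all $d>1$ and $J,J'\in\NN$, the
symbol $\{6j\}$ is real, is even in $\nu$ and in $\nu'$, and is invariant
under the Weyl group $W(D_4)$ of permutations and even sign changes of
$c_1,\dots,c_4$. In particular it has the Regge symmetry
\[
\Delta_i\to\tfrac12(\Delta_1+\Delta_2+\Delta_3+\Delta_4)-\Delta_i,
\qquad i=1,\dots,4.
\]
For $J=J'=0$ it is invariant under the group $W(D_6)$, of order $23040$,
of permutations and even sign changes of
\begin{equation}\label{six}
\nu_1+\nu_3,\quad\nu_1-\nu_3,\quad\nu_2+\nu_4,\quad\nu_2-\nu_4,\quad
\nu+\nu',\quad\nu-\nu'.
\end{equation}
\end{theorem}

Regge symmetry for $d=2$ is derived in \cite{AS}. The $W(D_6)$ symmetry
was proved by Venkatesh and Wang \cite{VW} for $\SO_3$ over a local
field, which covers $d=1,2$. Symmetries of Regge type for the symmetric
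representations of the compact group $\SO(n)$ were found by
Ali\v{s}auskas \cite{Alisauskas}.

The argument runs as follows. We choose a conformal frame in which the
two channels correspond to $y\to0$ and $y\to\infty$ for a single point
$y\in\RR^d$, and expand both 4-point functions in powers of $|y|$ and in
spherical harmonics. This is the Gegenbauer technique for Feynman
integrals \cite{CKT,Broadhurst}. The main step is to compute the expansion
coefficient for arbitrary spin. It turns out to be a continuation, in
one of its indices, of Okounkov's interpolation polynomial of type
$BC_2$ \cite{Okounkov}, whose explicit form \eqref{p-def} can be found in
\cite{Koornwinder}. Parseval's formula then gives \eqref{S-def}, which is
a continuous analogue of Okounkov's binomial formula.

Several earlier results point towards such an answer. Dolan and Osborn
\cite{DO} expanded conformal blocks in Jack polynomials and found
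${}_4F_3$ coefficients. Isachenkov and Schomerus \cite{IS} identified the
blocks with Heckman-Opdam functions of type $BC_2$, and Zhang
\cite{Zhang} obtained multivariable Wilson polynomials as Heckman-Opdam
transforms. Zhou \cite{Zhou} found that the quadratic Casimir operator of
one channel acts on the blocks of the other by a five-term relation with
the shifts that occur in $L_1$. Together with the case $d=1$, these works
make a Wilson function of rank two a natural guess. What we add is the
exact formula, the proof of the identification, and the symmetries.

Section \ref{sec:rw} defines $R$ and reduces it to an integral over one
point. Section \ref{sec:interp} collects the properties of the
interpolation polynomials. The 4-point function is transformed in section
\ref{sec:4pt}, and the three theorems are proved in sections
\ref{sec:comp}, \ref{sec:diff} and \ref{sec:sym}. Two appendices contain
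an integral and two algebraic verifications.

\section{Racah-Wigner coefficients. Gauge fixing}
\label{sec:rw}

For points of $\RR^d$ we write $x_{ij}=|x_i-x_j|$, $\hat x=x/|x|$ and
$x^*=x/|x|^2$. Let
\[
G_l(x,y)=|x|^l|y|^l\,\frac{C_l^{(k)}(\cos\varphi)}{C_l^{(k)}(1)}
=|x|^l|y|^l\sum_{m=0}^lb_{l,m}e^{i(l-2m)\varphi},
\qquad\cos\varphi=\hat x\cdot\hat y,
\]
where $C_l^{(k)}$ is the Gegenbauer polynomial. This is the reproducing
kernel, for a suitable $\mathrm O(d)$-invariant scalar product, of the
space $H_l$ of harmonic polynomials homogeneous of degree $l$. The
dimension of $H_l$ is $D_l$. We have $|G_l(\hat x,\hat y)|\le1$ and
\begin{equation}\label{geg}
2(x\cdot y)\,G_l=r_l^+G_{l+1}+r_l^-|x|^2|y|^2G_{l-1},\qquad
r_l^+=\frac{l+2k}{l+k},\quad r_l^-=\frac{l}{l+k}.
\end{equation}

The Clebsch-Gordan coefficient that couples two type I representations to
$(\Delta,J)$ is, up to normalization, the product of
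\[
C_{\Delta_1,\Delta_2,\Delta}(x_1,x_2,x_0)=
x_{12}^{\Delta-\Delta_1-\Delta_2}\,x_{10}^{\Delta_2-\Delta_1-\Delta}\,
x_{20}^{\Delta_1-\Delta_2-\Delta}
\]
with the traceless part of $n_{12}^{\otimes J}$ \cite{Dobrev}, where
$n_{12}$ is the unit vector
\[
n_{12}=\frac{x_{10}x_{20}}{x_{12}}\bigl((x_1-x_0)^*-(x_2-x_0)^*\bigr).
\]
For $d=2$ this treats the helicities $J$ and $-J$ together. Contracting
two such coefficients gives the 4-point function, or conformal partial
wave,
\begin{multline*}
\Psi^{\Delta_1\Delta_2\Delta_3\Delta_4}_{\Delta,J}(x_1,x_2,x_3,x_4)\\
=\int d^dx_0\;C_{\Delta_1,\Delta_2,\Delta}(x_1,x_2,x_0)\,
C_{\Delta_3,\Delta_4,\bD}(x_3,x_4,x_0)\,G_J(n_{12},n_{34}).
\end{multline*}
The vector $n_{12}$ is the normalized gradient in $x_0$ of
$\log(x_{20}/x_{10})$. Conformal maps, including the inversion, change
this function by a term independent of $x_0$. Thus $n_{12}$ transforms as
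a unit tangent vector at $x_0$, and $\Psi$ is covariant with weight
$\Delta_i$ at $x_i$. The RW coefficient is
\begin{equation}\label{R-def}
\begin{split}
R=\int\frac{d^dx_1\cdots d^dx_4}{\operatorname{vol}\SO_0(1,d+1)}\;
&\Psi^{\Delta_1\Delta_2\Delta_3\Delta_4}_{\Delta,J}(x_1,x_2,x_3,x_4)\\
\times{}&\Psi^{\bD_3\bD_2\bD_1\bD_4}_{\Delta',J'}(x_3,x_2,x_1,x_4).
\end{split}
\end{equation}
Written out, this is an integral over six points, with weight $d$ at
each. The division by the volume is defined as in \cite[section 5]{KL}:
three points $x_A,x_B,x_C$ are held fixed, the integrand is multiplied by
$(x_{AB}x_{AC}x_{BC})^d$, and the other three points are integrated over.
We prove absolute convergence in section \ref{sec:comp}. For $J=J'=0$,
the symbol $(6\Delta)$ of \cite{KL} is $R$ times the four constants that
normalize the 3-point functions there.

By covariance, $R$ does not depend on the positions of the fixed points.
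Nor does it depend on which three points are fixed. Indeed, let $e$ be a
unit vector. If $K(x,w)$ is $\mathrm O(d)$-invariant and homogeneous of
degree $-2d$, then $K(x,e)=|x|^{-2d}K(e,x^*)$, and therefore
\begin{equation}\label{swap}
\int d^dx\,K(x,e)=\int d^dw\,K(e,w).
\end{equation}
With two of the fixed points at $0$ and $\infty$, this exchanges the third
with any of the integrated points.

We now fix $x_1=0$, $x_3=\infty$, $x_4=e$ and write $x_2=y$. Let
$F(y)$ be $|y|^{\Delta_1+\Delta_2}$ times the limit of
$|x_3|^{2\Delta_3}\Psi^{\Delta_1\Delta_2\Delta_3\Delta_4}_{\Delta,J}
(0,y,x_3,e)$, that is,
\begin{equation}\label{F-def}
F(y)=\int d^dx\;
\frac{|y|^{\Delta}\;G_J\bigl(n_{12},(x-e)/|x-e|\bigr)}
{|x|^{\Delta+2c_2}\,|x-y|^{\Delta-2c_2}\,|x-e|^{\bD-2c_4}}.
\end{equation}
Let $F'$ be the same function with
$(\nu_1,\nu_2,\nu_3,\nu_4,\nu,J)$ replaced by
$(-\nu_3,-\nu_2,-\nu_1,-\nu_4,\nu',J')$. This replaces $c_2$ by
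$c_1-\delta$ and $c_4$ by $c_3-\delta$. The inversion exchanges $0$ and
$\infty$ and fixes $e$, so the second factor in \eqref{R-def} contributes
$|y|^{\bD_3-\bD_2}F'(y^*)$. Since $2\delta=\nu_1+\nu_3$, we arrive at
\begin{equation}\label{R-y}
R=\int\frac{d^dy}{|y|^d}\;|y|^{-2\delta}\,F(y)\,F'(y^*).
\end{equation}

\section{Interpolation polynomials}
\label{sec:interp}

In this section $k$ and $\lambda\in\CC^2$ are free variables. We encode
the pair $(t,l)\in\CC\times\NN$ as
\[
\sigma=(\sigma_1,\sigma_2)=\Bigl(t+\frac{l+k}2,\;t-\frac{l+k}2\Bigr).
\]
Let $\eps_1,\eps_2$ be the standard basis of $\CC^2$. Then $\sigma+\eps_1$
corresponds to $(t+\frac12,l+1)$ and $\sigma+\eps_2$ to
$(t+\frac12,l-1)$. Put
\[
\Phi_\sigma(\lambda)=\Lambda(\sigma_2;\lambda)\,p_l(\lambda;\sigma_2).
\]
When $\lambda$ is attached to $(\nu,J)$ as in section \ref{sec:intro},
this is the function \eqref{Phi-def}. We have
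$\Lambda(s+1;\lambda)=(s^2-\lambda_1^2)(s^2-\lambda_2^2)\Lambda(s;\lambda)$,
and in Appendix \ref{app:alg} we verify that
\begin{multline}\label{p-rec}
\bigl((s+k+l)^2+s^2-\lambda_1^2-\lambda_2^2\bigr)\,p_l(\lambda;s)\\
=r_l^+\,p_{l+1}(\lambda;s)
+r_l^-\,(s^2-\lambda_1^2)(s^2-\lambda_2^2)\,p_{l-1}(\lambda;s+1).
\end{multline}
By induction on $l$, this shows that $p_l(\,\cdot\,;s)\in\cP$. In
particular $\Phi_{l,J}(t,\nu)$ is even in $\nu$. Equation \eqref{p-rec} can
also be written as
\begin{equation}\label{pieri1}
(\lambda_1^2+\lambda_2^2)\,\Phi_\sigma=(\sigma_1^2+\sigma_2^2)\,\Phi_\sigma
-r_l^+\Phi_{\sigma+\eps_1}-r_l^-\Phi_{\sigma+\eps_2}.
\end{equation}

We next recall the vanishing property of \cite{Okounkov}, which is easy to
see in rank two. Let $a$ and $k$ be generic, and let $\cL_a$ be the set of
points $\sigma=(a+k+n+l,\,a+n)$ with $n,l\in\NN$. We call $2n+l$ the level
of such a point. For $\sigma\in\cL_a$,
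\begin{equation}\label{P-def}
P^a_\sigma(\lambda):=\frac{\Phi_\sigma(\lambda)}{\Lambda(a;\lambda)}
=(a\pm\lambda_1)_n\,(a\pm\lambda_2)_n\;p_l(\lambda;a+n)
\end{equation}
belongs to $\cP$. Its degree in $\lambda_1^2,\lambda_2^2$ is the level of
$\sigma$. In the coordinates $\lambda_1^2=\rho e^{i\varphi}$,
$\lambda_2^2=\rho e^{-i\varphi}$, its part of top degree is
\begin{equation}\label{top}
(-1)^l\rho^{2n+l}\,C_l^{(k)}(\cos\varphi)/C_l^{(k)}(1).
\end{equation}
We claim that, for $\sigma,\tau\in\cL_a$,
\begin{equation}\label{vanish}
P^a_\sigma(\tau)=0\quad\text{unless}\quad\tau-\sigma\in\NN^2.
\end{equation}
Let $\tau$ have labels $n',l'$. If $n'<n$, then $(a-\tau_2)_n=0$. If
$n'\ge n$, the $m$th term of $p_l(\tau;a+n)$ contains
$(n-n')_m\,(n+m-n'-l')_{l-m}$. The first factor vanishes unless
$n+m\le n'$, and in that case the second vanishes when $n'+l'<n+l$. This
proves \eqref{vanish}. At $\tau=\sigma$ only the term $m=0$ survives:
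\begin{equation}\label{diag}
P^a_\sigma(\sigma)=(a\pm\sigma_1)_n\,(a\pm\sigma_2)_n\,
\frac{(k)_l}{(2k)_l}\,(\sigma_2+k\pm\sigma_1)_l\ne0.
\end{equation}
The matrix $P^a_\sigma(\tau)$ is thus triangular with non-zero diagonal.
The number of points of level at most $N$ equals the dimension of the
space of elements of $\cP$ of degree at most $N$. This gives the following
\emph{interpolation principle}: an element of $\cP$ of degree at most $N$
that vanishes at all points of level at most $N$ is zero.

As a first application we obtain, for any $b$,
\begin{multline}\label{pieri2}
(\lambda_1^2-b^2)(\lambda_2^2-b^2)\,\Phi_\sigma
=(\sigma_1^2-b^2)(\sigma_2^2-b^2)\,\Phi_\sigma
-(\sigma_2^2-b^2)\,r_l^+\Phi_{\sigma+\eps_1}\\
-(\sigma_1^2-b^2)\,r_l^-\Phi_{\sigma+\eps_2}+\Phi_{\sigma+\eps_1+\eps_2}.
\end{multline}
It suffices to treat generic $\sigma_2$. Take $a=\sigma_2$ and divide by
$\Lambda(a;\lambda)$. By \eqref{top}, the difference of the two sides has
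degree at most $l+1$. By \eqref{vanish}, among the points of level at most
$l+1$ we need only examine $\sigma$, $\sigma+\eps_1$ and, if $l\ge1$,
$\sigma+\eps_2$. At $\lambda=\sigma$ the identity is clear. At
$\lambda=\sigma+\eps_j$ it is a multiple of \eqref{pieri1} evaluated at the
same point. This proves \eqref{pieri2}.

\section{Computation of the 4-point function}
\label{sec:4pt}

We return to integer $d>1$ and imaginary $\nu$'s, and define
\[
\widehat F(t,l)=\int\frac{d^dy}{|y|^d}\;|y|^{2t-h}\,G_l(\hat y,e)\,F(y).
\]
We shall show that this converges absolutely for $0<\re t<h/2$, and that
\begin{equation}\label{F-hat}
\widehat F(t,l)=(-1)^J\pi^d\,\omega_J(\tfrac\nu2-c_2)\,
\omega_J(-\tfrac\nu2-c_4)\,\omega_l(t+c_2)\,\omega_l(t+c_4)\,
\Phi_{l,J}(t,\nu).
\end{equation}

Insert \eqref{F-def}, replace $e$ by a variable point $w$ (and
$G_l(\hat y,e)$ by $G_l(\hat y,\hat w)$), and multiply by
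$|w|^{-h-2t-2c_4}$. The integrand is now an $\mathrm O(d)$-invariant
function of $(y,x,w)$, homogeneous of degree $-3d$. By \eqref{swap} we may
set $x=e$ and integrate over $y$ and $w$ instead. Next substitute $y=z^*$.
The differential of the inversion at $e$ is the reflection $I$ in the
hyperplane $e^\perp$, so that $n_{12}=I(e-z)/|e-z|$. The result is
\begin{equation}\label{double}
\widehat F(t,l)=\int
\frac{d^dz\,d^dw\;\;G_l(z,w)\;G_J\bigl(e-z,I(e-w)\bigr)}
{|z|^{h+l+2t+2c_2}\,|e-z|^{\Delta+J-2c_2}\,
|w|^{h+l+2t+2c_4}\,|e-w|^{\bD+J-2c_4}}.
\end{equation}
In absolute value this is bounded by the square of
$\int d^dz\,|z|^{-h-2\re t}|e-z|^{-h}$, which is finite for
$0<\re t<h/2$. The same steps applied to absolute values therefore justify
the manipulations.

Expanding $G_l$ and $G_J$ in bases of harmonic polynomials separates the
two integrations, and each is given by \eqref{chain}. We get
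\[
\widehat F(t,l)=\pi^d\,\omega_J(\tfrac\nu2-c_2)\,\omega_J(-\tfrac\nu2-c_4)\,
\omega_l(t+c_2)\,\omega_l(t+c_4)\,X_{l,J}(t),
\]
where
\begin{gather}
\label{X-def}
X_{l,J}(t)=4^{-l-J}\,G_l(\partial_x,\partial_y)\,
G_J(\partial_x,I\partial_y)\,f_\alpha(x)f_\beta(y)\Big|_{x=y=e},\\
\nonumber
f_\alpha(x)=\frac{\Gamma(\alpha)}{\Gamma(h-\alpha)}\,|x|^{-2\alpha},\qquad
\alpha=t-\frac{l+J-\nu}2,\qquad\beta=t-\frac{l+J+\nu}2.
\end{gather}
It remains to prove that the meromorphic function $X_{l,J}$ equals
$(-1)^J\Phi_{l,J}$. We do this by showing that it obeys \eqref{pieri1}.

Let $Y$ and $Y'$ run over real orthonormal bases of $H_l$ and $H_J$, and
put
\[
U_\alpha(x)=\sum_{Y,Y'}\bigl(Y(\partial)Y'(\partial)f_\alpha(x)\bigr)\;
Y\otimes Y'.
\]
This function, with values in $H_l\otimes H_J$, is
$\mathrm O(d)$-equivariant and homogeneous of degree $-(2t+\nu)$. Likewise
$U_\beta$ has degree $-(2t-\nu)$. Before $x$ and $y$ are set equal to $e$,
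the expression \eqref{X-def} is $4^{-l-J}$ times
\[
\langle U_\alpha(x),I\,U_\beta(y)\rangle,
\]
where the pairing is bilinear and $I$ acts on the factor $H_J$ only. Let
us apply $\partial_x\cdot\partial_y$ to this pairing and then set $x=y=e$.

Choose coordinates in which $e$ is the last basis vector. By homogeneity,
the derivatives along $e$ multiply the pairing by $4t^2-\nu^2$. For $i<d$,
let $M_i$ and $M_i'$ be the generator of rotations in the $(i,d)$ plane,
acting on $H_l$ and on $H_J$ respectively. Equivariance gives
$\partial_iU(e)=(M_i+M_i')U(e)$. The generators are antisymmetric, and $I$
commutes with $M_i$ and anticommutes with $M_i'$. The remaining derivatives
therefore contribute
\[
-\sum_{i<d}\bigl\langle U_\alpha,\,I(M_i-M_i')(M_i+M_i')U_\beta\bigr\rangle
=\Bigl\langle U_\alpha,\,I\sum_{i<d}(M_i'^2-M_i^2)\,U_\beta\Bigr\rangle.
\]
Now $-\sum_{i<d}M_i^2$ is the Casimir operator of $\SO(d)$ on $H_l$, which
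equals $l(l+2k)$, minus that of $\SO(d-1)$. The same holds on $H_J$. The
two Casimir operators of $\SO(d-1)$ agree on $U_\beta(e)$, because this
vector is $\SO(d-1)$-invariant. Altogether, $\partial_x\cdot\partial_y$
multiplies the pairing by
\[
4t^2-\nu^2+l(l+2k)-J(J+2k)=2(\sigma_1^2+\sigma_2^2-\lambda_1^2-\lambda_2^2).
\]
The effect of $\partial_x\cdot\partial_y$ can also be read off from
\eqref{geg} and $\nabla^2f_\alpha=-4f_{\alpha+1}$. Comparing the two, we find
\[
(\sigma_1^2+\sigma_2^2-\lambda_1^2-\lambda_2^2)\,X_{l,J}(t)
=r_l^+X_{l+1,J}(t+\tfrac12)+r_l^-X_{l-1,J}(t+\tfrac12).
\]
This is the recursion \eqref{pieri1}. As $r_0^-=0$ and $r_l^+\ne0$, it
determines all $X_{l,J}$ from $X_{0,J}$. For $Y'\in H_J$ we have
$Y'(\partial)|x|^{-2\alpha}=(-2)^J(\alpha)_J\,Y'(x)|x|^{-2\alpha-2J}$, and
$G_J(e,Ie)=(-1)^J$. Hence
\[
X_{0,J}(t)=(-1)^J\,
\frac{\Gamma(\alpha+J)\Gamma(\beta+J)}{\Gamma(h-\alpha)\Gamma(h-\beta)}
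=(-1)^J\Phi_{0,J}(t,\nu).
\]
This completes the proof of \eqref{F-hat}.

The substitution $y\to-Iy$ in \eqref{X-def} fixes $e$ and $f_\beta$, and it
gives $X_{l,J}=(-1)^{l+J}X_{J,l}$. Consequently
\begin{equation}\label{lJ}
\Phi_{l,J}(t,\nu)=\Phi_{J,l}(t,\nu).
\end{equation}
After the common gamma factors are removed, this is an identity between
rational functions of $k$. It holds for all $k\in\frac12\NN$, and so for
complex $k$ as well. Using whichever side is appropriate, we see that
$\Phi_{l,J}$ is the product of $\Gamma\bigl(t+\frac{|l-J|\pm\nu}2\bigr)$ and
a function holomorphic in $t,\nu\in\CC$ and $\re k>-\frac12$.

\section{Computation of the Racah-Wigner coefficients}
\label{sec:comp}

We begin with an estimate. Let $\re t$, the six complex $\nu$'s and the
complex number $d$, with $\re d>1$, range over compact sets, and put
$\zeta=l/2+i\im t$. For bounded $u,u'$, Stirling's formula and
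$|\Gamma(\zeta)|=|\Gamma(\bar\zeta)|$ give
\[
\Gamma(\zeta+u)/\Gamma(\bar\zeta+u')=O\bigl(|\zeta|^{\re(u-u')}\bigr),
\qquad|\zeta|\to\infty.
\]
The polynomial factor in $\Phi_{J,l}$ has degree at most $2J$ in $(t,l)$.
Thus, by \eqref{lJ},
\begin{equation}\label{bounds}
\omega_l(t+c_i)=O\bigl(|\zeta|^{-2\re(t+c_i)}\bigr),\qquad
\Phi_{l,J}(t,\nu)=O\bigl(|\zeta|^{\re(4t-d)}\bigr),
\end{equation}
while $D_l=O\bigl((1+l)^{\re d-2}\bigr)$. Since $\sum c_i=2\delta$, the
integrand of \eqref{S-def} is $O(|\zeta|^{-2\re d})$. The integrals
therefore converge, and the $l$th term of the series, with absolute values
inside the integral, is $O(l^{-1-\re d})$.

Now let $d$ be an integer and the $\nu$'s imaginary. We regard
$\RR^d\setminus\{0\}$, with the measure $d^dy/|y|^d$, as the cylinder
$\RR\times S^{d-1}$. By section \ref{sec:4pt}, $|y|^{-h/2}F(y)$ is
integrable on it. This function is invariant under the stabilizer of $e$
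in $\mathrm O(d)$, and its Fourier transform is given by $\widehat F(t,l)$
on the line $\re t=h/4$. By \eqref{F-hat} and \eqref{bounds},
$\widehat F=O(|\zeta|^{-d})$ there, so that
$\sum_lD_l\int|\widehat F|^2\,|dt|<\infty$. Hence $|y|^{-h/2}F$ is square
integrable. So is $|y|^{-h/2}F'$, and \eqref{R-y} converges by the
Cauchy-Schwarz inequality. When all spins and all $\nu$'s vanish, the
integrand of the six-point integral is positive, and it dominates the
integrand in every other case. This proves the absolute convergence
announced in section \ref{sec:rw}.

The area of $S^{d-1}$ is $2\pi^h/\Gamma(h)$, so Parseval's formula applied
to \eqref{R-y} reads
\[
R=\frac{\Gamma(h)}{\pi^h}\sum_{l=0}^\infty D_l
\int_{\re t=h/4}\frac{dt}{2\pi i}\;\widehat F(t,l)\,\widehat{F'}(t+\delta,l).
\]
Substituting \eqref{F-hat} for both factors gives \eqref{result}.

We turn to the continuation. The poles of the integrand of \eqref{S-def}
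lie in four left series, those of
\[
\Gamma\bigl(t+\tfrac{|l-J|\pm\nu}2\bigr)\,
\Gamma\bigl(t+\delta+\tfrac{|l-J'|\pm\nu'}2\bigr),
\]
and in the four right series $t\in\frac{h+l}2-c_i+\NN$. For complex
parameters we integrate each term along a contour that separates the left
from the right series and is vertical near infinity. On a compact set of
parameters the line $\re t=0$ will do for all large $l$, and by
\eqref{bounds} these terms have a holomorphic sum. Each of the finitely
many other terms is holomorphic unless a left pole meets a right pole.
Since $\frac12(l+|l-J|)\in\frac J2+\NN$, and similarly for $J'$, this
happens only on the polar hyperplanes of \eqref{poles}. Near a generic
point of such a hyperplane, move the contour across the right poles
involved. The new integral is holomorphic, and the finitely many residues
have at most a simple pole on the hyperplane. The quotient of $\cS$ by
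\eqref{poles} is therefore holomorphic outside a set of codimension two,
and hence everywhere. Theorem \ref{thm:formula} is proved.

As a test of the normalization, take $d=4$ and let all spins and all
$\nu$'s vanish. Then $R$ is the period of the wheel graph with four
spokes, known to be $20\pi^6\zeta(5)$ \cite{Broadhurst}. Our formula gives
\[
R=\pi^6\sum_{l\ge0}(l+1)^2\int_{-\infty}^\infty\frac{du}{2\pi}
\Bigl(\frac{(l+1)^2}4+u^2\Bigr)^{-4}
=\pi^6\sum_{l\ge0}\frac{20}{(l+1)^5}.
\]

\section{Difference equations}
\label{sec:diff}

In this section we prove Theorem \ref{thm:wilson}. The shift
$t\to t-\delta$ in \eqref{S-def} replaces $c_i$ by $c_i-\delta$ and
$\delta$ by $-\delta$, and it exchanges the roles of $\lambda$ and
$\lambda'$. This is statement (i). For the rest, we first find how $L_1$
and $L_2$ act on the interpolation polynomials, and then carry the result
under the integral sign.

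Write $\sigma'=\sigma+(\delta,\delta)$. The weight in \eqref{S-def} is
\[
\mu(\sigma)=D_l\prod_{i=1}^4\omega_l(t+c_i)
=D_l\prod_{i=1}^4\frac{\Gamma(\frac12-c_i-\sigma_2)}{\Gamma(\frac12+c_i+\sigma_1)}.
\]
Put $Q(s)=\prod_i(s+c_i-\frac12)=(s-a_1)\prod_{r=2}^4(s+a_r-1)$. From
$D_lr_l^+=D_{l+1}r_{l+1}^-$ we find
\begin{equation}\label{balance}
\begin{gathered}
\mu(\sigma-\eps_1)\,r_{l-1}^+=\mu(\sigma)\,r_l^-Q(\sigma_1),\qquad
\mu(\sigma-\eps_2)\,r_{l+1}^-=\mu(\sigma)\,r_l^+Q(\sigma_2),\\
\mu(\sigma-\eps_1-\eps_2)=\mu(\sigma)\,Q(\sigma_1)Q(\sigma_2),
\end{gathered}
\end{equation}
where $l\ge1$ in the first relation. Abbreviate
$g_j=\sigma_j'^2-a_1'^2$, and define operators on functions $f_\sigma$ by
\begin{align*}
(A_1f)_\sigma&=E_1(\sigma')f_\sigma-r_l^+f_{\sigma+\eps_1}-r_l^-f_{\sigma+\eps_2},\\
(A_2f)_\sigma&=g_1g_2f_\sigma-g_2r_l^+f_{\sigma+\eps_1}
-g_1r_l^-f_{\sigma+\eps_2}+f_{\sigma+\eps_1+\eps_2}.
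\end{align*}
By \eqref{pieri1} and \eqref{pieri2}, $A_r$ multiplies the function
$\sigma\mapsto\Phi_{\sigma'}(\lambda')$ by $E_r(\lambda')$. By
\eqref{balance}, the formal transposes of $A_1,A_2$ with respect to $\mu$
are
\begin{align*}
(B_1f)_\sigma={}&E_1(\sigma')f_\sigma-r_l^-Q(\sigma_1)f_{\sigma-\eps_1}
-r_l^+Q(\sigma_2)f_{\sigma-\eps_2},\\
(B_2f)_\sigma={}&g_1g_2f_\sigma-g_2r_l^-Q(\sigma_1)f_{\sigma-\eps_1}
-g_1r_l^+Q(\sigma_2)f_{\sigma-\eps_2}\\
&+Q(\sigma_1)Q(\sigma_2)f_{\sigma-\eps_1-\eps_2}.
\end{align*}
There are no boundary terms at $l=0$, since $r_0^-=0$. For arbitrary
$\sigma$, put
\[
P_\sigma(\lambda)=\Phi_\sigma(\lambda)/\Lambda(a_1;\lambda),\qquad
P'_\sigma(\lambda')=\Phi_{\sigma'}(\lambda')/\Lambda(a_1';\lambda').
\]
We claim that
\begin{equation}\label{LB}
L_rP_\sigma=(B_rP)_\sigma,\qquad r=1,2,
\end{equation}
where $L_r$ acts on $\lambda$ and $B_r$ on $\sigma$.

Let the parameters be generic and suppose first that
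$\sigma\in\cL_{a_1}$. Then $P_\sigma=P_\sigma^{a_1}$ and
$P'_\sigma=P^{a_1'}_{\sigma'}$ are polynomials. In this case \eqref{LB} for
$r=1$ is verified in Appendix \ref{app:alg}. The weight $\mu$ has a simple
pole in $t$ at each point of $\cL_{a_1}$, and minus its residue is
\[
m_\sigma=\frac{m_0\,D_l}
{n!\,(h)_{n+l}\prod_{r=2}^4(a_1+a_r)_n\,(a_1+a_r+k)_{n+l}}.
\]
These numbers again satisfy \eqref{balance}, and $Q(a_1)=0$. Thus $A_r$
and $B_r$ are also transposes of each other on $\cL_{a_1}$, with respect to
the weight $m_\sigma$. For $\lambda'\in\cL_{a_1'}$ consider
\begin{equation}\label{binomial}
\sum_{\sigma\in\cL_{a_1}}m_\sigma\,P_\sigma(\lambda)\,P'_\sigma(\lambda').
\end{equation}
By \eqref{vanish} this sum is finite, and it equals $m_0$ at
$\lambda=(a_1+k,a_1)$. By \eqref{LB} for $r=1$ and transposition, it is an
eigenfunction of $L_1$ with eigenvalue $E_1(\lambda')$. For generic
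parameters the values of $E_1$ on $\cL_{a_1'}$ are distinct. Hence
\eqref{binomial} is $m_0$ times the Wilson polynomial attached to
$\lambda'$. This is the rank two Wilson case of the binomial formula of
\cite{Okounkov}. By van Diejen's result, \eqref{binomial} is then an
eigenfunction of $L_2$ with eigenvalue $E_2(\lambda')$. Transposing $A_2$,
we conclude that
\[
\sum_{\sigma\in\cL_{a_1}}m_\sigma\,P'_\sigma(\lambda')\,
\bigl(L_2P_\sigma-(B_2P)_\sigma\bigr)=0
\qquad\text{for all }\lambda'\in\cL_{a_1'}.
\]
The matrix $m_\sigma P'_\sigma(\lambda')$ is triangular with non-zero
diagonal, so \eqref{LB} holds on $\cL_{a_1}$ for $r=2$ as well.

Now fix $l$ and divide \eqref{LB} by
$\Lambda(\sigma_2;\lambda)/\Lambda(a_1;\lambda)$. Both sides become rational
functions of $\sigma_2$, $\lambda$ and the parameters. They agree for
$\sigma_2\in a_1+\NN$, and therefore identically. This proves \eqref{LB}
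for all $\sigma$.

To prove (ii), take $h$ real with $h>20$, and take the $\nu$'s imaginary
and generic. We have
\[
W(\lambda,\lambda')=\sum_l\int_{\re t=h/4}\frac{dt}{2\pi i}\;
\mu(\sigma)\,P_\sigma(\lambda)\,P'_\sigma(\lambda').
\]
The operator $L_r$ changes $\nu$ by at most $2$. The left poles then stay
in $\re t\le1$ and the right poles lie in $\re t\ge h/2$, so the same
contour serves for every term. We apply $L_r$ under the integral and use
\eqref{LB}. By \eqref{bounds}, each of the resulting integrands is
$O(D_l|\zeta|^{4-2d})$. We may therefore treat them separately, shifting
$l$ and $t$ by at most $1$, and no poles are crossed. This turns $B_r$
acting on $P$ into $A_r$ acting on $P'$, and gives $L_rW=E_r(\lambda')W$.
For fixed $J,J'$, both sides are meromorphic in $d$ and the $\nu$'s by
Theorem \ref{thm:formula}. The equation thus extends to all $\nu$'s and
all $\re d>1$. In this domain neither $W$ nor the coefficients of $L_r$
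have a pole along a hyperplane $d=\mathrm{const}$, so it holds for each
individual $d$.

For (iii), work near a generic point of the hyperplane
$\lambda_2'=a_1'+n$, on which $\lambda'\in\cL_{a_1'}$. The right poles that
meet left poles there are the finitely many $\sigma\in\cL_{a_1}$ with
$\lambda'-\sigma'\in\NN^2$. Moving the contours across them, we obtain
\[
\cS=\sum_\sigma m_\sigma\,\Phi_\sigma(\lambda)\,\Phi_{\sigma'}(\lambda')
+(\text{holomorphic terms}),
\]
the sum being over these points. The factor $1/\Lambda(a_1';\lambda')$ in
\eqref{W-def} vanishes on the hyperplane and removes the holomorphic terms.
What remains is \eqref{binomial}, which equals $m_0W_{n+J',n}(\lambda)$.
Theorem \ref{thm:wilson} is proved.

\section{Symmetries}
\label{sec:sym}

Insert \eqref{result} into \eqref{6j-def} and use
$\omega_J(-u)=1/\omega_J(u)$. This gives
\begin{equation}\label{6j-sym}
\{6j\}=\cS\,\prod_{i=1}^4\omega_J\bigl(\pm\tfrac\nu2-c_i\bigr)^{1/2}\,
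\omega_{J'}\bigl(\delta\pm\tfrac{\nu'}2-c_i\bigr)^{1/2}.
\end{equation}
The right-hand side is even in $\nu$ and in $\nu'$, and it is symmetric in
$c_1,\dots,c_4$.

A further symmetry is visible in the definition. In \eqref{R-def}, exchange
the labels $1\leftrightarrow2$ and $3\leftrightarrow4$, and replace
$\Delta'$ by $\bD'$. The four factors $C$ are reproduced and the four unit
vectors change sign, so the integrand is unchanged. The choice of fixed
points is immaterial by section \ref{sec:rw}, and $\phi_J$ is symmetric in
its arguments. Hence $\{6j\}$ is invariant under
$(c_2,c_4)\to(-c_2,-c_4)$. Together with the permutations, this generates
$W(D_4)$.

The group $W(D_4)$ contains the sign change of each $\nu_i$. It also
contains the Regge transformation, which is
$(c_1,c_2,c_3,c_4)\to(c_3,-c_2,c_1,-c_4)$. Complex conjugation of
\eqref{6j-def} reverses the signs of all six $\nu$'s, so $\{6j\}$ is real.

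Finally, let $J=J'=0$. The six points in \eqref{R-def} are then on an equal
footing, one for each edge of a tetrahedron, with one factor $\phi_0C$ for
each vertex. The sign of each $\nu$ records an orientation of its edge, and
we have just seen that the signs do not matter. Thus $\{6j\}$ is invariant
under the symmetries of the tetrahedron. These induce all permutations of
the three pairs of opposite edges $\{\nu_1,\nu_3\}$, $\{\nu_2,\nu_4\}$,
$\{\nu,\nu'\}$. The first four quantities in \eqref{six} are
\[
\begin{gathered}
c_1+c_2+c_3+c_4,\qquad c_1+c_2-c_3-c_4,\\
c_1-c_2+c_3-c_4,\qquad c_1-c_2-c_3+c_4.
\end{gathered}
\]
This change of coordinates is twice an orthogonal map that preserves the
root system $D_4$. Therefore $W(D_4)$ is also the group of permutations and
even sign changes of these four quantities. By the tetrahedral symmetry,
the same invariance holds for the last four quantities in \eqref{six}. The
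two groups generate $W(D_6)$, and Theorem \ref{thm:regge} follows.

\appendix

\section{Integrals}
\label{app:int}

We need the chain integral with two harmonic numerators. Let $Y\in H_l$
and $Y'\in H_J$, and suppose that $\re u<h/2$, $\re u'<h/2$ and
$\re(u+u')>0$. Then, for $x\ne0$ and $\alpha=u+u'-\frac{l+J}2$,
\begin{equation}\label{chain}
\int\frac{d^dz\;\;Y(z)\,Y'(x-z)}{|z|^{h+l+2u}\,|x-z|^{h+J+2u'}}
=\frac{\pi^h\,\omega_l(u)\,\omega_J(u')}{(-2)^{l+J}}\;
Y(\partial)Y'(\partial)f_\alpha(x).
\end{equation}
The hypotheses make the integral absolutely convergent. They also imply
that $\kappa=\frac{h+l}2+u$ and $\kappa'=\frac{h+J}2+u'$ have positive real
parts. Write
$\Gamma(\kappa)|z|^{-2\kappa}=\int_0^\infty ds\,s^{\kappa-1}e^{-s|z|^2}$,
and similarly for the other factor, with a parameter $s'$. Since $Y$ is
harmonic, $Y(z)e^{-s|z|^2}=(-2s)^{-l}\,Y(\partial)e^{-s|z|^2}$, and likewise
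for $Y'$. The integral over $z$ is then a derivative of a convolution of
Gaussians, and the left-hand side of \eqref{chain} becomes
\[
\frac{\pi^h(-2)^{-l-J}}{\Gamma(\kappa)\Gamma(\kappa')}
\int_0^\infty ds\,ds'\;\frac{s^{\kappa-l-1}s'^{\,\kappa'-J-1}}{(s+s')^h}\;
Y(\partial)Y'(\partial)\,e^{-\frac{ss'}{s+s'}|x|^2}.
\]
Substitute $s=\gamma/\xi$ and $s'=\gamma/(1-\xi)$, with $0<\xi<1$. The
double integral factorizes as
\[
\frac{\Gamma(h-\kappa+l)\,\Gamma(h-\kappa'+J)}{\Gamma(h-\alpha)}
\int_0^\infty d\gamma\;\gamma^{\alpha-1}\,
Y(\partial)Y'(\partial)\,e^{-\gamma|x|^2}.
\]
The derivative is $O(\gamma^{\max(l,J)})$ as $\gamma\to0$, so the last
integral is holomorphic for $\re\alpha>-\max(l,J)$. This half-plane
contains our values of $\alpha$. For $\re\alpha>0$ the integral equals
$\Gamma(\alpha)Y(\partial)Y'(\partial)|x|^{-2\alpha}$, and \eqref{chain}
follows by continuation.

\section{Identities for the interpolation polynomials}
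\label{app:alg}

\subsection{The recursion \eqref{p-rec}}

Put $Z_{m,n}=(s\pm\lambda_2)_m(s+k+m\pm\lambda_1)_n$, so that
$p_l(\lambda;s)=\sum_mb_{l,m}Z_{m,l-m}$. For $m+n=l$ we have
\begin{align*}
\bigl((s+k+l)^2-\lambda_1^2\bigr)Z_{m,n}&=Z_{m,n+1},\\
(s^2-\lambda_1^2)Z_{m,n}&=Z_{m,n+1}-(k+l)(2s+k+l)Z_{m,n},\\
(s^2-\lambda_2^2)Z_{m,n}&=Z_{m+1,n}-m(2s+m)Z_{m,n}\\
&\qquad-n(2s+2k+l+m)Z_{m+1,n-1}.
\end{align*}
We also have
$(s^2-\lambda_2^2)\,p_{l-1}(\lambda;s+1)=\sum_mb_{l-1,m-1}Z_{m,l-m}$. Expand
both sides of \eqref{p-rec} by these rules. The coefficients of
$Z_{m,l+1-m}$ agree if
\[
b_{l,m}+b_{l,m-1}=r_l^+\,b_{l+1,m}+r_l^-\,b_{l-1,m-1},
\]
which is the Gegenbauer recursion \eqref{geg}. The coefficients of
$Z_{m,l-m}$ agree if
\[
m(2s+m)\,b_{l,m}+(l-m+1)(2s+2k+l+m-1)\,b_{l,m-1}=l(2s+k+l)\,b_{l-1,m-1}.
\]
This follows on substituting
\[
m\,b_{l,m}=\frac{l(k+m-1)}{2k+l-1}\,b_{l-1,m-1},\qquad
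(l-m+1)\,b_{l,m-1}=\frac{l(k+l-m)}{2k+l-1}\,b_{l-1,m-1}.
\]

\subsection{The action of $L_1$}

Let the parameters be generic, and let $\sigma\in\cL_{a_1}$ have level
$N=2n+l$. We show that the element $L_1P_\sigma-(B_1P)_\sigma$ of $\cP$ is
zero. Expansion at large $\lambda$ shows that $L_1$ does not raise the
degree, and that it acts on terms of top degree as
\[
\sum_{j=1}^2\Bigl[\frac{\lambda_j^2}4\,\partial_j^2
+\Bigl(a_1'+\frac14+\frac{k\lambda_j^2}{\lambda_j^2-\lambda_i^2}\Bigr)
\lambda_j\partial_j\Bigr].
\]
In the coordinates $\rho,\varphi$ of \eqref{top} this operator is
\[
\tfrac12(\rho\partial_\rho)^2+(2a_1'+k)\,\rho\partial_\rho
-\tfrac12\bigl(\partial_\varphi^2+2k\cot\varphi\;\partial_\varphi\bigr).
\]
It multiplies \eqref{top} by
$\frac12N^2+(2a_1'+k)N+\frac12l(l+2k)=E_1(\sigma')$. Hence
$L_1P_\sigma-(B_1P)_\sigma$ has degree less than $N$. By the interpolation
principle, it is enough to evaluate it at the points $\tau\in\cL_{a_1}$ of
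level less than $N$.

At such a point, any shift that leaves $\cL_{a_1}$ has coefficient zero,
because $q(-a_1)=v(-k)=0$. By \eqref{vanish}, both $L_1P_\sigma$ and
$(B_1P)_\sigma$ then vanish at $\tau$ unless $\tau=\sigma-\eps_j$. In the two
remaining cases we must check that
\begin{equation}\label{last}
V_{j,1}(\tau)\,\frac{P_\sigma(\sigma)}{P_\tau(\tau)}=
\begin{cases}-r_l^-\,Q(\sigma_1),&j=1,\ l\ge1,\\
-r_l^+\,Q(\sigma_2),&j=2,\ n\ge1.\end{cases}
\end{equation}
For $j=1$, formula \eqref{diag} and the definition of $V_{j,\eta}$ give
\begin{align*}
\frac{P_\sigma(\sigma)}{P_\tau(\tau)}&=
-\frac{l\,(\sigma_1-a_1)}{l+k}\cdot\frac{2\tau_1(2\tau_1+1)}{\tau_1+a_1}\cdot
\frac{\tau_1+\sigma_2}{\tau_1+\sigma_2+k}\cdot\frac{l-1+k}{l-1+2k},\\
V_{1,1}(\tau)&=\frac{\prod_r(a_r+\tau_1)}{2\tau_1(2\tau_1+1)}\cdot
\frac{\tau_1+\sigma_2+k}{\tau_1+\sigma_2}\cdot\frac{l-1+2k}{l-1+k}.
\end{align*}
For $j=2$ they give
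\begin{align*}
\frac{P_\sigma(\sigma)}{P_\tau(\tau)}&=
\frac{(l+2k)(\sigma_2-a_1)}{l+k}\cdot\frac{2\tau_2(2\tau_2+1)}{\tau_2+a_1}\cdot
\frac{\tau_2^2-\sigma_1^2}{(l+1)(\tau_2+\sigma_1+k)},\\
V_{2,1}(\tau)&=-\frac{\prod_r(a_r+\tau_2)}{2\tau_2(2\tau_2+1)}\cdot
\frac{(l+1)(\tau_2+\sigma_1+k)}{\tau_2^2-\sigma_1^2}.
\end{align*}
In both cases the product is the right-hand side of \eqref{last}.

\end{document}
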